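# Configuration Spaces with Interaction: Curvature and Rigidity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study lower Ricci-curvature bounds on the configuration space over $\mathbb R^d$, $d\ge2$, with an interacting reference measure. Firstly, we prove a rigidity theorem: a non-degenerate stationary point process has non-negative curvature if and only if it is mixed Poisson. Secondly, for stationary Gibbs measures, we prove that the Bakry–Émery estimate, the Evolution Variational Inequality and the Lott–Sturm–Villani condition with constant $K$ are each equivalent to $K$-convexity of the Hamiltonian. This excludes pair potentials, but admits many-body interactions. As applications, we obtain curvature bounds across a phase transition, we show that Gibbs measures with a curvature bound are dense among all stationary point processes, and we prove the Sobolev-to-Lipschitz property for them.

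## 1. Introduction

Erbar and Huesmann [EH15] showed that a lower Ricci bound on a manifold passes to its configuration space with the Poisson measure. Dello Schiavo and Suzuki [DS22] extended this to singular base spaces and mixed Poisson measures. Both works concern independent particles. Curvature bounds for interacting particles have since been found on the real line [Su25a, Su25b], where particles are ordered and logarithmic repulsion is convex. In higher dimension, to our knowledge, neither a translation-invariant interacting example nor a general obstruction was known. We provide both, and show that they match.

Throughout, $d\geq2$ and $I_K(t):=\int_0^te^{Kr}dr$. A function $V$ is *$K$-convex* if $V-\frac K2|\cdot|^2$ is convex.

*Configuration spaces.* Let $\Upsilon$ be the space of locally finite point measures on $\mathbb R^d$, with the vague topology. We write $\gamma_A$ for the restriction of $\gamma$ to $A$, $\psi^\star\gamma:=\int\psi\,d\gamma$, and $\tau_c$ for translation by $c$. We identify $x\in(\mathbb R^d)^n$ with $\sum_i\delta_{x_i}$, and denote by $\mathsf D$ the set of $x$ with two equal points. The extended distance on $\Upsilon$ is
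$$\mathsf d(\gamma,\eta)^2:=\inf\Big\{\sum_i|x_i-y_i|^2:\ \gamma=\sum_i\delta_{x_i},\ \eta=\sum_i\delta_{y_i}\Big\},$$
and $W$ is the associated $L^2$-Wasserstein distance.

*Reference measures.* A probability measure $\mu$ on $\Upsilon$ satisfies *conditional equivalence* $(\mathsf{CE})$ if the following holds for every open cube $\Lambda$. Given $\gamma_{\Lambda^c}=\omega$ and $\gamma(\Lambda)=n$, the points in $\Lambda$ have a strictly positive symmetric density $e^{-U_\Lambda(\cdot|\omega)}$ on $\Lambda^n$. Conditions of this kind underlie [RS99, DS21].

When the $U_\Lambda$ are locally Lipschitz off $\mathsf D$, the *force* $F(x,\gamma):=\nabla_xU_\Lambda$ at $x\in\gamma_\Lambda$ is defined a.e. and does not depend on $\Lambda$. We call $\mu$ *regular* if, in addition, $\sum_{x\in\gamma_\Lambda}(1+|F(x,\gamma)|)\in L^2(\mu)$ for every $\Lambda$.

*Curvature conditions.* Let $\mathrm{Ent}$ be the entropy relative to $\mu$, and $|\nabla u|^2(\gamma):=\sum_{x\in\gamma}|\nabla_xu|^2$. For regular $\mu$, let $\mathcal E$ be the closure of $\int|\nabla u|^2d\mu$ on the cylinder functions $\Phi(\psi_1^\star,\dots,\psi_k^\star)$, with $\Phi\in C_b^\infty$ and $\psi_j\in C_c^\infty$. Its semigroup $T_t$ acts on densities, and we write $\sigma T_t$ for the image of $\sigma\ll\mu$. We consider three conditions.

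- $\mathsf{CD}(K,\infty)$: any $\nu_0,\nu_1$ of finite entropy with $W(\nu_0,\nu_1)<\infty$ have a $W$-midpoint $\nu$ with
$$\mathrm{Ent}(\nu)\le\tfrac12\mathrm{Ent}(\nu_0)+\tfrac12\mathrm{Ent}(\nu_1)-\tfrac K8W(\nu_0,\nu_1)^2.$$
- $\mathsf{BE}(K,\infty)$: $|\nabla T_tu|^2\le e^{-2Kt}\,T_t|\nabla u|^2$ for $u\in\mathcal D(\mathcal E)$.
- $\mathsf{EVI}(K,\infty)$, in integrated form: for $\sigma\ll\mu$, every $\nu$ and $t>0$,
$$\tfrac12W(\sigma T_t,\nu)^2+I_{-K}(t)\,\mathrm{Ent}(\sigma T_t)\le\tfrac12e^{-Kt}W(\sigma,\nu)^2+I_{-K}(t)\,\mathrm{Ent}(\nu).\tag{1.1}$$

### 1.1. Rigidity of non-negative curvature

Our first main result characterizes the absence of interaction by curvature.

**Theorem 1.** *Let $\mu$ be stationary, of finite intensity, and satisfy $(\mathsf{CE})$. Then*
$$\mu\text{ satisfies }\mathsf{CD}(0,\infty)\iff\mu\text{ is a mixed Poisson measure.}$$
*If $\mu$ is regular, the same holds with $\mathsf{BE}(0,\infty)$ in place of $\mathsf{CD}(0,\infty)$.*

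*Overview.* (a) The theorem is false for $d=1$, where $\mathsf{sine}_\beta$ satisfies $\mathsf{BE}(0,\infty)$ [Su25a] and $\mathsf{sine}_2$ satisfies $\mathsf{CD}(0,\infty)$ [Su25b].

(b) Some non-degeneracy is necessary. A uniformly shifted lattice satisfies $\mathsf{CD}(K,\infty)$ for every $K$, because distinct shifts are at infinite distance.

(c) The proof shows that a curvature bound makes $U_\Lambda$ convex even across collisions, which have codimension $d\ge2$. Exchanging two particles then shows that the force is a monotone function of position, and a stationary monotone field is constant. Cavagnari, Savaré and Sodini [CSS23] used the codimension of collisions in a related way, for functionals on Wasserstein space.

### 1.2. A Bakry–Émery theorem for Gibbs measures

A *Hamiltonian* is a translation-invariant real function $H$ of finite simple configurations, locally Lipschitz off $\mathsf D$, whose forces are *quasi-local*. The latter means that there are $r_0$ and $\varepsilon(r)\to0$ such that, for $r\ge r_0$ and disjoint finite $\gamma,\eta$,
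$$x\mapsto H(\gamma+\eta+\delta_x)-H(\gamma+\delta_x)\ \text{ is locally }\varepsilon(r)\text{-Lipschitz on }\{x\notin\gamma:\operatorname{dist}(x,\eta)>r\}.\tag{1.2}$$
Finite-range interactions have $\varepsilon=0$, however singular they are at collisions.

A (canonical) *Gibbs measure* for $H$ is a measure satisfying $(\mathsf{CE})$ with
$$U_\Lambda(x|\omega)=\lim_{r\to\infty}\big[H(x+\omega_{B_r})-H(x^0+\omega_{B_r})\big]+\text{const}.\tag{1.3}$$
Here $x^0\in\Lambda^n\setminus\mathsf D$ is arbitrary, and the limit exists by (1.2). We call $H$ *$K$-convex* if it extends to a $K$-convex function on $(\mathbb R^d)^n$ for every $n$.

**Theorem 2.** *Let $\mu\neq\delta_\varnothing$ be a regular stationary Gibbs measure for a Hamiltonian $H$, and let $K\in\mathbb R$. The following are equivalent:*

(a) *$H$ is $K$-convex;*

(b) *$\mu$ satisfies $\mathsf{BE}(K,\infty)$;*

(c) *$\mu$ satisfies $\mathsf{EVI}(K,\infty)$;*

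(d) *$\mu$ satisfies $\mathsf{CD}(K,\infty)$.*

In particular, the optimal curvature constant depends on neither the density nor the phase. The classical models admit no such constant.

**Corollary 3.** (i) *Let $\mu$ satisfy $(\mathsf{CE})$. Suppose that, with positive probability, some conditional density is not locally bounded away from $0$. Then $\mathsf{CD}(K,\infty)$ fails for every $K$.*

(ii) *In Theorem 2, suppose that $H$ is a sum of interactions of at most $k$ bodies, for some $k$. If (a)–(d) hold for some $K$, then $\mu$ is mixed Poisson.*

Part (i) applies to the Lennard-Jones gas and, by [GP17], to the Ginibre process.

*Overview.* (a) The Hessian of the interaction appears as a curvature term in the Weitzenböck formula of [ADKL03]. Its unboundedness for the finite Ginibre ensemble is noted in [Ch26].

(b) The closest sufficient condition for (1.1) is that of [Su25b]. It assumes a pointwise heat kernel which is the limit of finite-particle kernels. We make no assumption on the dynamics, and $H$ need not be differentiable.

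(c) The main difficulty is that $\mathsf d$ allows infinitely many particles to move, whereas convexity of $H$ only controls finitely many. We overcome it by localizing through a *random thinning*, whose dependence on the configuration is Lipschitz uniformly in the number of particles.

### 1.3. Applications

For negative $K$, rigidity disappears.

**Theorem 4.** (i) *For every $K<0$ there is a finite-range $K$-convex Hamiltonian with two distinct stationary grand-canonical Gibbs measures at the same activity. Both satisfy (b)–(d).*

(ii) *Every stationary probability measure on $\Upsilon$ is a weak limit of stationary Gibbs measures, each of which satisfies (a)–(d) for some $K$.*

The two regularity theorems of [DS22] also extend to these measures.

**Theorem 5.** *Under the equivalent conditions of Theorem 2:*

(i) *for $u\in L^\infty(\mu)$, the function $T_tu$ has a $\mathsf d$-Lipschitz version with constant $\|u\|_\infty/\sqrt{2I_{2K}(t)}$;*

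(ii) *every bounded $u\in\mathcal D(\mathcal E)$ with $|\nabla u|\le1$ has a $\mu$-measurable version which is $1$-Lipschitz for $\mathsf d$.*

*Overview.* The example in Theorem 4(i) is the soft Widom–Rowlinson model. Its phase transition is taken from [GH96], and the curvature bound is what we add. We do not treat base spaces other than $\mathbb R^d$, hard cores, or the weak estimates $\mathsf{BE}_c$, $c>1$, of [DS22].

## 2. Background

### 2.1. Configurations

The function $\mathsf d$ is lower semi-continuous. Optimal matchings exist when it is finite, and they can be chosen measurably [RS99, Lem. 4.1], [EH15, Lem. 6.1]. Set $\Lambda_k:=(-k,k)^d$. We use two elementary facts.

**(F1)** Assume $(\mathsf{CE})$ and $\mu(N)=0$. For $\mu$-a.e. $\gamma$ and every $k$, we have $x+\gamma_{\Lambda_k^c}\notin N$ for Lebesgue-a.e. $x\in\Lambda_k^{\gamma(\Lambda_k)}$.

**(F2)** Let $(x_i,y_i)_i$ be an optimal matching of $\gamma$ and $\eta$ of finite cost. The *finite modifications* $\eta^j:=\sum_{i\le j}\delta_{y_i}+\sum_{i>j}\delta_{x_i}$ of $\gamma$ satisfy $\mathsf d(\eta^j,\eta)\to0$.

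### 2.2. Dirichlet forms

Let $\mu$ be regular. Almost every coordinate line misses $\mathsf D$, so $e^{-U_\Lambda}\in W^{1,1}(\Lambda^n)$ for a.e. $(n,\omega)$. Integration by parts shows, as in [AKR98], that $\mathcal E$ is closable. It also shows that for $\psi\in C_c^\infty$ the function $\psi^\star$ lies in the domain of the generator $L$, with
$$L\psi^\star(\gamma)=\sum_{x\in\gamma}\big(\Delta\psi(x)-F(x,\gamma)\cdot\nabla\psi(x)\big).\tag{2.1}$$

Let $\mathcal C_0$ be the set of cylinder functions with bounded $|\nabla u|$. A function is *local* if it depends only on $\gamma_B$ for some ball $B$.

**Lemma 2.1.** *Assume $(\mathsf{CE})$, locally finite intensity, and closability of $\mathcal E$. Then $\mathcal C_0$ is dense in $\mathcal D(\mathcal E)$. Every bounded, local, $\mathsf d$-Lipschitz function belongs to $\mathcal D(\mathcal E)$, with its a.e. gradient.*

*Proof.* Take $0\le\chi\in C_c^\infty$ with $\chi\ge1$ on a large ball, and $\theta\in C_c^\infty(\mathbb R)$ equal to $1$ near $0$. Since $|\nabla\chi|^2\le C\chi$, the functions $\theta_M:=\theta(\chi^\star/M)$ tend to $1$ and their gradients tend to $0$ uniformly. Multiplication by $\theta_M$ proves the first claim.

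For the second, average $u$ over small independent smooth perturbations of the particles. By $(\mathsf{CE})$, these averages and their gradients converge boundedly a.e. We may therefore assume that $u$ is smooth on every $(\mathbb R^d)^n$.

By Möbius inversion, $u(\gamma)=\sum_{\eta\subset\gamma}G(\eta)$, where $G$ is smooth, symmetric and compactly supported on each $(\mathbb R^d)^k$. On $\{\theta_M\ne0\}$ only finitely many $k$ contribute. Approximate these $G$ in $C^1$ by combinations of tensor products. The corresponding sums are polynomials in linear statistics, so $\theta_Mu$ is a limit of cylinder functions. Let $M\to\infty$. ∎

### 2.3. Finite-dimensional convexity

The following facts are classical; see [Ce98, AGS08, ASZ09, AGS14].

**Proposition 2.2.** *Let $O$ be $\mathbb R^m$ or an open cube in $\mathbb R^m$, and let $V$ be $K$-convex and Lipschitz on $O$. The equation $dX=-\nabla V(X)dt+\sqrt2\,dB$, with normal reflection on $\partial O$, has a unique strong solution, whose law is absolutely continuous for $t>0$. Its semigroup $S_t$ is that of the form $\int|\nabla u|^2e^{-V}$ on the weighted space $H^1$. Moreover,*
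$$|\nabla S_tu|\le e^{-Kt}S_t|\nabla u|\quad(u\in C^1_b),\qquad \operatorname{Lip}(S_tu)\le\frac{\|u\|_\infty}{\sqrt{2I_{2K}(t)}}.$$
*If $O$ is a cube, (1.1) holds for all probability measures $\sigma,\nu$ on $O$, with the Euclidean Wasserstein distance and the entropy relative to the normalized measure $e^{-V}dx$.*

The next lemma is where $d\ge2$ is essential. The first half of its proof is a variant of [Ku70].

**Lemma 2.3.** *Let $\Lambda$ be a cube or $\mathbb R^d$, and let $V:\Lambda^n\setminus\mathsf D\to\mathbb R$ be measurable. Assume that each point has a neighbourhood $O$ and some $\delta>0$ such that*
$$V(x+h)+V(x-h)-2V(x)\ge K|h|^2\qquad\text{for a.e. }(x,h)\in O\times B_\delta.$$
*Then $V$ agrees a.e. with a finite $K$-convex function on $\Lambda^n$.*

*Proof.* We may take $K=0$. Let $B_{2r}(x_0)\subset O$ with $r<\delta$. Choose $M$ such that $|\{V>M\}\cap B_{2r}(x_0)|<\frac12|B_r|$. For $x\in B_r(x_0)$, a set of $h\in B_r$ of positive measure has $V(x\pm h)\le M$. Hence $V\le M$ a.e. on $B_r(x_0)$.

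The inequality at one typical point near $x_0$ then bounds $V$ from below near $x_0$. By mollification, $V$ has a continuous, locally convex version off $\mathsf D$.

Let $x\notin\mathsf D$ and let $p$ be a local subgradient at $x$. Then $V(y)\ge V(x)+p\cdot(y-x)$ whenever the segment $[x,y]$ misses $\mathsf D$. The remaining $y$ lie in finitely many affine subspaces of codimension $d-1\ge1$. By continuity, the inequality holds for all $y\notin\mathsf D$.

The supremum of these affine minorants is convex and equals $V$ off $\mathsf D$. It is finite, because $\Lambda^n$ is the convex hull of $\Lambda^n\setminus\mathsf D$. ∎

## 3. Curvature bounds force convexity

The main result of this section requires neither stationarity nor a Hamiltonian.

**Theorem 3.1.** *Let $\mu$ satisfy $(\mathsf{CE})$. Assume either that $\mu$ satisfies $\mathsf{CD}(K,\infty)$, or that it is regular and satisfies $\mathsf{BE}(K,\infty)$. Then, for every cube $\Lambda$ and a.e. $(n,\omega)$, the function $U_\Lambda(\cdot|\omega)$ agrees a.e. with a finite $K$-convex function on $\Lambda^n$.*

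Fix $\Lambda$, $n$, and disjoint closed balls $D_1,\dots,D_n\subset\Lambda$. Countably many products $D:=D_1\times\dots\times D_n$ cover $\Lambda^n\setminus\mathsf D$ with their interiors. Write $U=U_\Lambda(\cdot|\omega)$, and let $E$ be the event that $\gamma_\Lambda=x$ for some $x\in D$.

There is $\delta>0$ with the following property. For each $h\in(\mathbb R^d)^n$ with $|h|<\delta$, some $\psi\in C_c^\infty(\Lambda)$ satisfies $\|\nabla^2\psi\|_\infty<1$ and $\nabla\psi=h_i$ near $D_i$.

### 3.1. The entropic condition

Let $\Phi_\pm:=\mathrm{id}\pm\nabla\psi$ act on configurations point by point.

**Lemma 3.2.** *Let $\nu(E)=1$, and let $\nu_\pm$ be the images of $\nu$ under $\Phi_\pm$. Then $\nu$ is the only midpoint of $\nu_-$ and $\nu_+$, and $W(\nu_-,\nu_+)=2|h|$.*

*Proof.* Set $q_\pm(a):=\min_z\big[\frac12|a-z|^2\pm\psi(z)\big]$. By strict convexity, the minimum is attained only at $z=\Phi_\pm^{-1}(a)$. Thus $q_\pm$ vanishes outside $\operatorname{supp}\psi$, and
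$$q_-\circ\Phi_-+q_+\circ\Phi_+=|\nabla\psi|^2.$$
Summing along optimal matchings gives, for all $\alpha,\zeta,\beta\in\Upsilon$,
$$\tfrac12\mathsf d(\alpha,\zeta)^2+\tfrac12\mathsf d(\zeta,\beta)^2\ge q_-^\star\alpha+q_+^\star\beta,\tag{3.1}$$
and equality forces $\alpha=\Phi_-\zeta$. If $\alpha\sim\nu_-$ and $\beta\sim\nu_+$, the right-hand side has expectation $|h|^2$.

Gluing optimal couplings, we obtain $\frac12W(\nu_-,\nu')^2+\frac12W(\nu',\nu_+)^2\ge|h|^2$ for every $\nu'$, and equality forces $\nu'=\nu$.

The obvious couplings give $W(\nu_\pm,\nu)\le|h|$. The measure whose law is that of the midpoint of an optimal matching of $\nu_-$ and $\nu_+$ is a midpoint, so midpoints exist. For any midpoint $\nu'$, the left-hand side above equals $\frac14W(\nu_-,\nu_+)^2\le|h|^2$. Hence equality holds, and both claims follow. ∎

*Proof of Theorem 3.1 under $\mathsf{CD}(K,\infty)$.* Let $\nu$ be $\mu$ conditioned on a subset of $E$ of positive measure on which $U(x)$ and $U(x\pm h)$ are bounded. On $E$, the map $\Phi_\pm$ translates $x$ by $\pm h$ and fixes $\omega$. Hence
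$$\mathrm{Ent}(\nu_\pm)=\mathrm{Ent}(\nu)+\int\big(U(x\pm h)-U(x)\big)\,d\nu<\infty.$$
By Lemma 3.2, $\mathsf{CD}(K,\infty)$ yields
$$\int\big(U(x+h)+U(x-h)-2U(x)\big)\,d\nu\ge K|h|^2.$$
The subset was arbitrary, so the integrand is at least $K|h|^2$ a.e. on $E$. By $(\mathsf{CE})$ and Fubini's theorem, Lemma 2.3 applies for a.e. $\omega$. ∎

### 3.2. The gradient estimate

*Proof of Theorem 3.1 under $\mathsf{BE}(K,\infty)$.* Let $f:=\psi^\star$, and let $g\ge0$ be bounded, local and $\mathsf d$-Lipschitz. By convexity of the square and integration by parts,
$$\int g\big(|\nabla T_tf|^2-|\nabla f|^2\big)d\mu\ge2\int g\,\nabla f\cdot\nabla(T_tf-f)\,d\mu=-2\int(T_tf-f)\big(gLf+\nabla f\cdot\nabla g\big)d\mu.$$
Bound the left-hand side by $\mathsf{BE}(K,\infty)$, divide by $t$, and let $t\downarrow0$. Since $g$ and $|\nabla f|^2=(|\nabla\psi|^2)^\star$ lie in $\mathcal D(\mathcal E)$, we obtain
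$$\int Lf\,\big(gLf+\nabla f\cdot\nabla g\big)\,d\mu\ge K\int g|\nabla f|^2d\mu+\tfrac12\mathcal E\big(g,|\nabla f|^2\big).\tag{3.2}$$

Take $g=g_1(x)G(\omega)$ on $E$, and $g=0$ elsewhere. Here $g_1\ge0$ is Lipschitz and supported in the interior of $D$. The factor $G\ge0$ is bounded, local and Lipschitz, and it vanishes when a point of $\omega$ reaches $\partial\Lambda$. Such $g$ is admissible in (3.2), and such $G$ suffice to test an inequality for a.e. $\omega$.

On $E$ we have $Lf=-\partial_hU$ by (2.1). Also $\nabla f\cdot\nabla g=\partial_hg$ and $|\nabla f|^2=|h|^2$ there, and the gradient of $|\nabla f|^2$ vanishes. Therefore, for a.e. $\omega$,
$$-\int\partial_hU\;\partial_h\big(g_1e^{-U}\big)\,dx\ge K|h|^2\int g_1e^{-U}dx.$$
Let $h$ and $g_1$ run through countable dense families. Since $e^{\pm U}$ is Lipschitz on $D$, this says that $\nabla^2U\ge K$ in the sense of distributions in the interior of $D$. Lemma 2.3 concludes the proof. ∎

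### 3.3. Consequences for the force

Let $V$ be symmetric, $K$-convex, and differentiable at $x$. Exchanging $x_i$ and $x_j$ leaves $V$ unchanged. The convexity inequality between $x$ and the exchanged point therefore reads
$$\big(\nabla_iV(x)-\nabla_jV(x)\big)\cdot(x_i-x_j)\ge K|x_i-x_j|^2.\tag{3.3}$$

**Proposition 3.3.** *Let $H$ be a Hamiltonian.*

(i) *If a stationary Gibbs measure $\mu\ne\delta_\varnothing$ satisfies the conclusion of Theorem 3.1, then $H$ is $K$-convex.*

(ii) *If $H$ is $K$-convex, then it is $b$-Lipschitz in each particle, with $b:=4|K|r_0+3\varepsilon(r_0)$.*

*Proof.* (i) By stationarity, $\gamma$ is infinite with positive probability. Given $n$ and large $k$, choose $m\ge n$ and $\omega$ such that $U_{\Lambda_k}(\cdot|\omega)$ is $K$-convex on $\Lambda_k^m$. Freeze $m-n$ distinct points in $\Lambda_k\setminus\Lambda_{k-1}$. This leaves a $K$-convex function $V_k$ on $\Lambda_{k/2}^n$.

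By (1.2) and (1.3), $V_k-H$ is locally $\varepsilon(k/3)$-Lipschitz in each point. After adding constants, $V_k\to H$ locally uniformly off $\mathsf D$. Apply Lemma 2.3.

(ii) Let $x\in\gamma$, and let $\gamma'$ be the restriction of $\gamma$ to the closed ball $\bar B_{r_0}(x)$. Add to $\gamma'$ a point $y=x+re$, with $|e|=1$ and $3r_0<r<4r_0$. For a.e. $(\gamma,y)$, condition (1.2) gives
$$|\nabla_xH(\gamma)-\nabla_xH(\gamma'+\delta_y)|\le2\varepsilon(r_0),\qquad|\nabla_yH(\gamma'+\delta_y)|\le\varepsilon(r_0).$$
The second bound uses that $H(\delta_y)$ is constant. Now (3.3), applied to the points $x$ and $y$ of $\gamma'+\delta_y$, yields $\nabla_xH(\gamma)\cdot e\le b$. ∎

## 4. Rigidity

*Proof of Theorem 1.* A mixed Poisson measure is a Gibbs measure for $H=0$. It satisfies the curvature conditions by Theorem 5.1 and Proposition 5.4 below; see also [EH15, DS22].

Conversely, assume either curvature condition with $K=0$. By Theorem 3.1 the force is defined a.e., and by (3.3), almost surely,
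$$\big(F(y,\gamma)-F(x,\gamma)\big)\cdot(y-x)\ge0\qquad\text{for all }x,y\in\gamma.\tag{4.1}$$
Conditional laws are unique, so $F(x+c,\tau_c\gamma)=F(x,\gamma)$ a.e., for each $c$.

*Step 1: all particles feel the same force.* Let $B,O$ be rational balls and $v\in\mathbb Q^d\setminus\{0\}$. By Poincaré recurrence the following holds almost surely: if some particle in $B$ has force in $O$, then so does some particle $y_k\in B+kv$, for infinitely many $k\ge1$.

Fix $x,x'\in\gamma$, and choose $B\ni x'$ and $O\ni F(x',\gamma)$. Apply (4.1) to $x$ and $y_k$, divide by $k$, and let $k\to\infty$. Shrinking $O$, we find
$$\big(F(x',\gamma)-F(x,\gamma)\big)\cdot v\ge0.$$
This holds for every rational $v$, so the two forces agree. Call their common value $p(\gamma)$, and set $p(\varnothing):=0$.

*Step 2: this force vanishes.* The function $p$ is translation-invariant. Approximating it by local functions and translating these far away, we see that it is a.s. a function of $\gamma_{\Lambda^c}$, for every cube $\Lambda$. Hence, given $(n,\omega)$, the points in $\Lambda$ are independent, with density proportional to $e^{-p\cdot x}$.

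Suppose that the invariant event $A:=\{p\cdot e>0\}$ has positive probability, for some unit vector $e$. Choose $\Lambda$ so that $A\cap\{\gamma(\Lambda)\ge1\}$ has positive probability. Choose a cube $Q$ and $s>0$ with $Q\cup(Q+se)\subset\Lambda$. The conditional description gives
$$\mu\big(A\cap\{\gamma(Q+se)=0\}\big)>\mu\big(A\cap\{\gamma(Q)=0\}\big),$$
which contradicts stationarity. Thus $p=0$.

In every cube, the points are therefore independent and uniform given their number. This property characterizes mixed Poisson measures [Ka17, Ch. 3]. ∎

*Proof of Corollary 3.* (i) A finite $K$-convex function on $\Lambda^n$ is locally bounded. Apply Theorem 3.1.

(ii) Write $H(\gamma)=\sum_{\eta\subset\gamma,\,|\eta|\le k}\phi(\eta)$. Since $H$ extends continuously to $\mathsf D$, so does $\phi$, by Möbius inversion. For fixed points $x,x',y_1,\dots,y_m$, the function
$$(n_1,\dots,n_m)\longmapsto H\Big(\delta_x+\sum_jn_j\delta_{y_j}\Big)-H\Big(\delta_{x'}+\sum_jn_j\delta_{y_j}\Big)$$
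is a polynomial on $\mathbb N_0^m$. It is bounded by Proposition 3.3(ii), hence constant, and it vanishes at the origin. So $H$ depends only on the number of particles, and all conditional laws are uniform. ∎

## 5. Convexity implies curvature bounds

In this section we prove the converse direction.

**Theorem 5.1.** *Let $H$ be a $K$-convex Hamiltonian, and $\mu$ a stationary Gibbs measure for $H$ of finite intensity. Then $\mathcal E$ is closable,*
$$|\nabla T_tu|\le e^{-Kt}\,T_t|\nabla u|\qquad\text{for }u\in\mathcal D(\mathcal E),\tag{5.1}$$
*and $\mathsf{EVI}(K,\infty)$ holds.*

By Jensen's inequality, (5.1) implies $\mathsf{BE}(K,\infty)$.

**Remark 5.2 (comparison with earlier arguments).** The increasing forms of §5.1 are those of [KOT21, Su25a]. The estimate per unit volume in §5.2 is in the spirit of Funaki and Spohn [FS97]. The dual formulation in §5.4 is inspired by [BGL15], and Proposition 5.4 adapts [DaS08].

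### 5.1. Two finite systems

By (1.3) and Proposition 3.3, each $U_\Lambda(\cdot|\omega)$ is $K$-convex and $b$-Lipschitz in each particle.

*Reflected dynamics.* Let $P_t^\Lambda$ be the semigroup in which the particles outside $\Lambda$ are frozen, while those inside follow the reflected diffusion with potential $U_\Lambda(\cdot|\omega)$. It is $\mu$-symmetric. Its Dirichlet form is
$$\mathcal E^\Lambda(u)=\int\sum_{x\in\gamma_\Lambda}|\nabla_xu|^2\,d\mu,$$
defined on those $u\in L^2(\mu)$ of finite energy whose sections lie in $H^1(\Lambda^n)$.

These forms increase with $\Lambda$. Their supremum $\mathcal E^{\max}$ is closed and translation-invariant, and it extends $\mathcal E$. In particular $\mathcal E$ is closable. By monotone convergence of forms [Si78], $P_t^\Lambda$ converges strongly in $L^2(\mu)$, as $\Lambda\uparrow\mathbb R^d$, to the semigroup $P_t$ of $\mathcal E^{\max}$.

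*Free dynamics.* For finite configurations, let $Q_t$ be the semigroup of the diffusion on $(\mathbb R^d)^n$ with potential $H$.

### 5.2. Approximation by thinning

Fix $t>0$. Set $C_r:=[-r,r]^d$ and $w:=\sqrt\ell$. Choose $\vartheta:\mathbb R^d\to[0,\frac\pi2]$ equal to $\frac\pi2$ on $C_\ell$ and to $0$ off $C_{\ell+w}$, with $|\nabla\vartheta|\le2/w$.

Let $\gamma^{\ell,c}$ be the finite configuration obtained by keeping each $x\in\gamma$ independently with probability $\sin^2\vartheta(x-c)$. For $G\in C_b(\Upsilon)$ define
$$A_\ell G(\gamma):=\frac1{|C_{\ell/2}|}\int_{C_{\ell/2}}\mathbb E\big[Q_tG(\gamma^{\ell,c})\big]\,dc.$$

**Proposition 5.3.** (i) *$A_\ell G$ is bounded, local and $\mathsf d$-Lipschitz, with constant $\|G\|_\infty\big((2I_{2K}(t))^{-1/2}+4/w\big)$. If $G\in\mathcal C_0$, then*
$$|\nabla A_\ell G|\le e^{-Kt}A_\ell|\nabla G|+4\|G\|_\infty/w.$$

(ii) *$A_\ell G\to P_tG$ in $L^2(\mu)$ as $\ell\to\infty$.*

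*Proof.* (i) For fixed $c$ and finitely many labelled points $x$, the expectation equals $\sum_Sp_S(x)\,Q_tG(x_S)$, where $p_S$ is the probability that the retained set is $S$. Differentiating $Q_tG$ gives the main terms, by Proposition 2.2.

A Bernoulli variable of mean $\sin^2\vartheta$ has Fisher information $4$ in the parameter $\vartheta$. Fisher information adds over independent variables. Hence, in any direction $h$,
$$\sum_S|\partial_hp_S|\le\Big(4\sum_i|\nabla\vartheta(x_i-c)\cdot h_i|^2\Big)^{1/2}\le\frac{4|h|}w.$$
This bound does not depend on the number of points. In a matching of finite cost, only finitely many segments meet a given bounded set. The estimate therefore passes to infinite configurations.

(ii) Let $\Lambda\supset C_{3\ell}$. Let $X$ be the reflected dynamics started from $\gamma\sim\mu$, driven by Brownian motions $B_i$. Let $S$ be the set of labels retained in $\gamma^{\ell,0}$. Let $Y$ be the free dynamics started from these particles, driven by the same $B_i$. All estimates below are uniform in $\Lambda$.

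*Displacements.* If a coordinate of a reflected particle travels some distance, it does so during a time interval without reflection. Hence the displacement of particle $i$ up to time $t$ is at most $C(bt+\sup_{s\le t}|B_i(s)|)$.

Let $\mathcal G$ be the event that every particle visiting $C_{2\ell}$ before time $t$ stays within distance $w$ of its starting point. Since $\mu$ has finite intensity, for large $\ell$,
$$\mathbb P(\mathcal G^c)\le C\int_{\mathbb R^d}\exp\big(-c_t\max\{w,\operatorname{dist}(x,C_{2\ell})\}^2\big)\,dx\longrightarrow0.$$

*Coupling.* On $\mathcal G$, the particles in $S$ are never reflected, and the others never enter $C_{\ell-w}$. For $i\in S$ set
$$e_i:=\nabla_iU_\Lambda(X)-\nabla_iH(X_S).$$
These gradients exist at a.e. time, by absolute continuity of the laws. We always have $|e_i|\le2b$. On $\mathcal G$, (1.2) gives $|e_i|\le\varepsilon(w)$ if particle $i$ starts in $C_{\ell-3w}$.

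For $Z:=X_S-Y$, the $K$-convexity of $H$ gives, on $\mathcal G$,
$$\frac d{ds}|Z|^2=-2Z\cdot\big(\nabla H(X_S)-\nabla H(Y)+e\big)\le(2|K|+1)|Z|^2+|e|^2.$$
By Gronwall's lemma,
$$\mathbb E\big[\mathbf 1_{\mathcal G}|Z_t|^2\big]\le C_t\big(\varepsilon(w)^2\ell^d+w\,\ell^{d-1}\big)=o(\ell^d).\tag{5.2}$$

*Averaging.* Let $c$ be independent and uniform in $C_{\ell/2}$, and let $\varphi\in C_c^1(\mathbb R^d)$. We have $\int|\varphi(x+c)-\varphi(y+c)|\,dc\le C|x-y|$. For large $\ell$, particles outside $S$ do not contribute to $\varphi^\star\tau_cX_t$ on $\mathcal G$. By (5.2) and the Cauchy–Schwarz inequality,
$$\mathbb E\big[\mathbf 1_{\mathcal G}\,|\varphi^\star\tau_cX_t-\varphi^\star\tau_cY_t|\big]\le C\ell^{-d}\,\big(\mathbb E|S|\big)^{1/2}\big(\mathbb E[\mathbf 1_{\mathcal G}|Z_t|^2]\big)^{1/2}\longrightarrow0.$$
So $\tau_cX_t$ and $\tau_cY_t$ are vaguely close in probability. Since $\tau_cX_t$ has the fixed law $\mu$ and $G\in C_b(\Upsilon)$, it follows that
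$$\sup_{\Lambda\supset C_{3\ell}}\mathbb E\,|G(\tau_cX_t)-G(\tau_cY_t)|\longrightarrow0.$$

Finally, $\mu$ is stationary, and both $P_t$ and $Q_t$ commute with translations. Hence
$$\|A_\ell G-P_tG\|_{L^1}\le\frac1{|C_{\ell/2}|}\int_{C_{\ell/2}}\big\|\mathbb E\,Q_t(G\circ\tau_c)(\gamma^{\ell,0})-P_t(G\circ\tau_c)\big\|_{L^1}\,dc.$$
Replace $P_t$ by $P_t^\Lambda$ and let $\Lambda\uparrow\mathbb R^d$. The right-hand side is then at most the supremum above. Boundedness upgrades the convergence to $L^2(\mu)$. ∎

Taking the pointwise $\limsup$ of $A_\ell G$ along an a.e. convergent subsequence, we obtain:
$$\text{for }G\in C_b(\Upsilon),\ P_tG\text{ has a Borel version with }\mathsf d\text{-Lipschitz constant }\|G\|_\infty/\sqrt{2I_{2K}(t)}.\tag{5.3}$$

### 5.3. The gradient estimate

*Proof of (5.1).* Let $G\in\mathcal C_0$, so that $|\nabla G|\in C_b(\Upsilon)$. By Lemma 2.1 and Proposition 5.3, the functions $A_\ell G$ are bounded in $\mathcal D(\mathcal E)$ and converge to $P_tG$. Also $A_\ell|\nabla G|\to P_t|\nabla G|$. Mazur's lemma gives
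$$P_tG\in\mathcal D(\mathcal E),\qquad|\nabla P_tG|\le e^{-Kt}P_t|\nabla G|.$$

Now $\mathcal D(\mathcal E)$ is closed in $\mathcal D(\mathcal E^{\max})$, and $P_t:L^2(\mu)\to\mathcal D(\mathcal E^{\max})$ is continuous. Since $\mathcal C_0$ is dense in $L^2(\mu)$, the range of $P_t$ lies in $\mathcal D(\mathcal E)$. Letting $t\downarrow0$, we conclude that
$$\mathcal E=\mathcal E^{\max},\qquad T_t=P_t.\tag{5.4}$$
The gradient estimate extends from $\mathcal C_0$ to $\mathcal D(\mathcal E)$ by density. ∎

### 5.4. The Evolution Variational Inequality

*Proof of (1.1).* Set $a:=I_{-K}(t)$. Fix $f,G,g\in C_b(\Upsilon)$ with $G(\eta)-f(\gamma)\le\frac12\mathsf d(\eta,\gamma)^2$ for all $\eta,\gamma$.

*Step 1: a dual inequality in finite volume.* For $\gamma=y+\omega$, with $y\in\Lambda^n$ and $\omega=\gamma_{\Lambda^c}$, define
$$\Psi_\Lambda(\gamma):=\sup_{x\in\Lambda^n}\Big[P_t^\Lambda(G+ag)(x+\omega)-\tfrac12e^{-Kt}|x-y|^2\Big]-f(\gamma).$$
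This function is bounded. It is measurable, since the supremum may be restricted to a countable dense set.

Fix $(n,\omega)$, and let $m$ be the conditional law on $\Lambda^n$. Write $W_2$ for the Euclidean Wasserstein distance. Given a probability measure $\nu$ on $\Lambda^n$ and $\delta>0$, let $\sigma$ be the image of $\nu$ under a measurable map that attains the supremum up to $\delta$. Put $\sigma_t:=\sigma P_t^\Lambda$. Then
$$\begin{aligned}\int\Psi_\Lambda\,d\nu-\delta&\le\int(G+ag)\,d\sigma_t-\int f\,d\nu-\tfrac12e^{-Kt}W_2(\sigma,\nu)^2\\&\le\tfrac12W_2(\sigma_t,\nu)^2+a\,\mathrm{Ent}_m(\sigma_t)-\tfrac12e^{-Kt}W_2(\sigma,\nu)^2+a\log\int e^g\,dm\\&\le a\,\mathrm{Ent}_m(\nu)+a\log\int e^g\,dm.\end{aligned}$$
The second line uses the constraint on $(G,f)$ and the entropy inequality. The third is Proposition 2.2.

Choosing $\nu\propto e^{\Psi_\Lambda/a}m$ gives $\int e^{\Psi_\Lambda/a}dm\le\int e^gdm$. Integrating over $(n,\omega)$,
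$$\int e^{\Psi_\Lambda/a}\,d\mu\le\int e^g\,d\mu.\tag{5.5}$$

*Step 2: infinite volume.* Let $u$ be the Lipschitz version of $P_t(G+ag)$ given by (5.3). Along a subsequence, $P_t^{\Lambda_k}(G+ag)\to u$ outside a null set $N$. Let $\Psi:=\liminf_k\Psi_{\Lambda_k}$ along this subsequence. By Fatou's lemma, $\Psi$ satisfies (5.5).

By (F1), the following holds for $\mu$-a.e. $\gamma$. For every $j$, write $\gamma=y+\gamma_{\Lambda_j^c}$. Then, for a.e. $x$ in $\Lambda_j^{\gamma(\Lambda_j)}$,
$$\Psi(\gamma)\ge u\big(x+\gamma_{\Lambda_j^c}\big)-\tfrac12e^{-Kt}|x-y|^2-f(\gamma).$$
Since $u$ is $\mathsf d$-continuous, this holds for every such $x$, hence for all finite modifications of $\gamma$. By (F2) and the continuity of $u$ again,
$$\Psi(\gamma)\ge u(\eta)-\tfrac12e^{-Kt}\mathsf d(\eta,\gamma)^2-f(\gamma)\qquad\text{for }\mu\text{-a.e. }\gamma\text{ and every }\eta.\tag{5.6}$$

*Step 3: conclusion.* Let $\sigma\ll\mu$. We may assume that $\mathrm{Ent}(\nu)$ and $W(\sigma,\nu)$ are finite. Integrate (5.6) against an optimal coupling of $\sigma$ and $\nu$. Using (5.4), the entropy inequality, and (5.5) for $\Psi$, we obtain
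$$\Big[\int G\,d(\sigma T_t)-\int f\,d\nu\Big]+a\Big[\int g\,d(\sigma T_t)-\log\int e^g\,d\mu\Big]\le\tfrac12e^{-Kt}W(\sigma,\nu)^2+a\,\mathrm{Ent}(\nu).$$
By Kantorovich duality for lower semi-continuous costs [Vi09, Thm. 5.10], the supremum of the first bracket over $(G,f)$ is $\frac12W(\sigma T_t,\nu)^2$. The supremum of the second over $g$ is $\mathrm{Ent}(\sigma T_t)$. This is (1.1), and Theorem 5.1 is proved. ∎

### 5.5. Convexity of the entropy

**Proposition 5.4.** *Under $(\mathsf{CE})$, the condition $\mathsf{EVI}(K,\infty)$ implies $\mathsf{CD}(K,\infty)$.*

*Proof.* Let $\nu_0,\nu_1$ have finite entropy, with $R:=W(\nu_0,\nu_1)<\infty$. Take an optimal coupling $(\gamma,\eta)$ and a measurable optimal matching.

For each matched pair with both ends in $\Lambda_j$, move the point of $\gamma$ to the midpoint of the pair. Then perturb all points in $\Lambda_j$ by an absolutely continuous noise that keeps them in $\Lambda_j$ and has $\ell^2$-norm at most $1/j$. Let $\sigma_j$ be the resulting law. Neither $\gamma_{\Lambda_j^c}$ nor $\gamma(\Lambda_j)$ has changed, so $\sigma_j\ll\mu$ by $(\mathsf{CE})$. By dominated convergence, $\limsup_jW(\sigma_j,\nu_i)\le R/2$ for $i=0,1$.

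Put $\rho:=\sigma_jT_t$ and $\bar E:=\frac12\big(\mathrm{Ent}(\nu_0)+\mathrm{Ent}(\nu_1)\big)$. Averaging (1.1) over $\nu=\nu_0,\nu_1$ gives
$$\tfrac14\big[W(\rho,\nu_0)^2+W(\rho,\nu_1)^2\big]+I_{-K}(t)\,\mathrm{Ent}(\rho)\le e^{-Kt}\tfrac{R^2}8+I_{-K}(t)\bar E+o_j(1).$$
The first term is at least $R^2/8$, and $e^{-Kt}-1=-KI_{-K}(t)$. If $t=t_j\to0$ slowly enough, the corresponding measures $\rho_j$ satisfy
$$\limsup_j\mathrm{Ent}(\rho_j)\le\bar E-\tfrac K8R^2,\qquad\limsup_j\big[W(\rho_j,\nu_0)^2+W(\rho_j,\nu_1)^2\big]\le\tfrac{R^2}2.$$
Sublevel sets of the entropy are weakly compact. By lower semi-continuity of $W$ and $\mathrm{Ent}$, any limit point is the required midpoint. ∎

*Proof of Theorem 2.* Theorem 5.1 gives (a)⇒(b) and (a)⇒(c). Proposition 5.4 gives (c)⇒(d). Theorem 3.1 and Proposition 3.3(i) give (b)⇒(a) and (d)⇒(a). ∎

## 6. Applications

Recall from [NZ79] that $\mu$ is a grand-canonical Gibbs measure at activity $z$ if and only if, for all measurable $f\ge0$,
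$$\int\sum_{x\in\gamma}f(x,\gamma-\delta_x)\,d\mu=z\iint f(x,\gamma)\,e^{-(H(\gamma+\delta_x)-H(\gamma))}\,dx\,d\mu.\tag{6.1}$$
Such a measure is also a canonical Gibbs measure. In the examples below, $H$ has finite range and $H(\gamma+\delta_x)-H(\gamma)$ is bounded. Local particle numbers then have all moments. By Proposition 3.3(ii), $\mu$ is therefore regular as soon as $H$ is $K$-convex.

### 6.1. Curvature across a phase transition

**Proposition 6.1.** *Let $0\le\varphi\in C_c^2(\mathbb R^d)$ be even. Let $\Phi\in C^2([0,\infty))$ satisfy $\Phi(0)=0$, $|\Phi'|\le\alpha$ and $s\Phi''(s)\ge-\beta$, with $\beta\ge0$. Then*
$$H(\gamma):=\int\Phi\big(\varphi*\gamma(y)\big)\,dy$$
*is a finite-range Hamiltonian. It is $K$-convex with*
$$K=-\alpha\int\|\nabla^2\varphi\|-\beta\int_{\{\varphi>0\}}\frac{|\nabla\varphi|^2}\varphi>-\infty.$$

*Proof.* The constant is finite because $|\nabla\varphi|^2\le2\|\nabla^2\varphi\|_\infty\,\varphi$. Write $\varphi_i:=\varphi(x_i-y)$. The second derivative of $H$ in the direction $h$ is
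$$\int\Big[\Phi''\Big(\sum_i\varphi_i\Big)\Big(\sum_i\nabla\varphi_i\cdot h_i\Big)^2+\Phi'\Big(\sum_i\varphi_i\Big)\sum_i\nabla^2\varphi_i[h_i,h_i]\Big]dy.$$
By the Cauchy–Schwarz inequality,
$$\Big(\sum_i\nabla\varphi_i\cdot h_i\Big)^2\le\Big(\sum_i\varphi_i\Big)\sum_i\frac{|\nabla\varphi_i|^2}{\varphi_i}\,|h_i|^2.$$
The second derivative is therefore at least $K|h|^2$. ∎

*Proof of Theorem 4(i).* Take $\varphi$ as above, with $\varphi(0)>0$. Consider two species $A$ and $B$, each of activity $z$. Unlike particles interact through $\varphi$, and like particles do not interact. Georgii and Häggström [GH96] proved that this model has at least two stationary Gibbs measures when $z$ is large.

Given $\gamma^A$, the configuration $\gamma^B$ is Poisson with intensity $ze^{-\varphi*\gamma^A}$. Distinct Gibbs measures therefore have distinct $A$-marginals. Moreover,
$$\mathbb E\big[e^{-\varphi*\gamma^B(x)}\,\big|\,\gamma^A\big]=\exp\Big(-z\int e^{-\varphi*\gamma^A(y)}\big(1-e^{-\varphi(x-y)}\big)\,dy\Big).$$
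So these marginals satisfy (6.1) for the Hamiltonian of Proposition 6.1 with $\Phi(s)=z(1-e^{-s})$. Here one may take $\alpha=\beta=z$.

Dilating space by a factor $\lambda$ replaces $K$ by $K/\lambda^2$, so every $K<0$ is reached. Apply Theorem 2. ∎

### 6.2. Density of curvature-bounded measures

*Proof of Theorem 4(ii).* Weak convergence can be tested on functions $\Phi(\psi_1^\star,\dots,\psi_k^\star,\chi^\star)$, where $\Phi\in C_c^\infty$, $0\le\chi\in C_c^\infty$, and $\chi\ge1$ on the supports of the $\psi_j$. Since $|\nabla\chi|^2\le C\chi$, the gradient and Hessian of such a function are bounded uniformly in the number of particles.

Let $\mu_0$ be stationary, let $G$ be a finite vector of such functions, and let $\epsilon>0$. Put $\mathbf m:=\int G\,d\mu_0$, and
$$J(\gamma):=\Big|\frac1{|C_\ell|}\int_{C_\ell}G(\tau_y\gamma)\,dy-\mathbf m\Big|^2,\qquad H(\gamma):=\lambda\int\big(J(\tau_y\gamma)-J(\varnothing)\big)\,dy.$$
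Then $H$ has finite range and bounded Hessian, so it is $K$-convex for some $K$. Also $H(\gamma+\delta_x)-H(\gamma)$ is bounded and vaguely continuous.

We first build a competitor. Restrict $\mu_0$ to a large cube, truncate the number of points, and perturb them slightly. This yields a law with bounded density relative to the Poisson measure $\pi$ of intensity $1$. We can arrange that the expectation of $G$, averaged over the translates in the cube, is within $\epsilon/2$ of $\mathbf m$.

Tile $\mathbb R^d$ with independent copies of this law. The resulting process has entropy at most $s_0<\infty$ per unit volume relative to $\pi$. By the law of large numbers, we can fix $\ell$ so large that $\mathbb E[J\circ\tau_y]\le\epsilon^2$ for every $y$.

Let $\mu_k\propto e^{-H}\pi$ on the configurations in $\Lambda_k$. This measure minimizes the sum of the mean energy and the entropy relative to $\pi$. Comparing it with the competitor gives
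$$\frac1{|\Lambda_k|}\int_{\Lambda_k}\int J\circ\tau_y\,d\mu_k\,dy\le\frac{s_0}\lambda+\epsilon^2+o(1).$$

Let $\mu$ be a limit point of the averages of the translates of $\mu_k$ over $\Lambda_k$. It is stationary. It satisfies (6.1) with $z=1$, because the weight there is bounded, local and continuous. By Jensen's inequality,
$$\Big|\int G\,d\mu-\mathbf m\Big|^2\le\int J\,d\mu\le\frac{s_0}\lambda+\epsilon^2.$$
Choose $\lambda\ge s_0/\epsilon^2$ and apply Theorem 2. ∎

### 6.3. Lipschitz regularization and the Sobolev-to-Lipschitz property

*Proof of Theorem 5.* (i) Approximate $u$ in $L^2(\mu)$ by functions $G_k\in C_b(\Upsilon)$ with $\|G_k\|_\infty\le\|u\|_\infty$. Take the pointwise $\limsup$ of the versions in (5.3), along a subsequence for which $T_tG_k\to T_tu$ a.e.

(ii) Let $v$ be the Lipschitz version of $T_tu$. By (5.1), $|\nabla v|\le e^{-Kt}$ a.e. By (5.4) and $(\mathsf{CE})$, for $\mu$-a.e. $\gamma$ every section $x\mapsto v(x+\gamma_{\Lambda_k^c})$ is then $e^{-Kt}$-Lipschitz. Using (F2) and the $\mathsf d$-continuity of $v$, we obtain
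$$|v(\gamma)-v(\eta)|\le e^{-Kt}\,\mathsf d(\gamma,\eta)\qquad\text{for }\mu\text{-a.e. }\gamma\text{ and every }\eta.$$
Let $t\downarrow0$ along a sequence for which $T_tu\to u$ a.e. Then $u$ is $1$-Lipschitz on a set of full measure. Its McShane extension, truncated at $\pm\|u\|_\infty$, is the required version. ∎
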